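\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\ul}{{\rm ul}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Well-Posedness of the Asymptotically Flat Einstein--Euler System for Every Adiabatic Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

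\begin{abstract}
We prove local existence and uniqueness for the Einstein--Euler system with the equation of state $p=K\epsilon^\gamma$ and a density which may vanish. The metric lies in the weighted Sobolev space $H_{s,\delta}$, and all $\gamma>1$ and $s>\frac52$ are allowed. The theorems of Brauer and Karp require $\gamma<3$ and $s<\frac2{\gamma-1}+\frac32$, unless $\frac2{\gamma-1}$ is an integer. For $s>\frac72$ we remove these restrictions without any new hypothesis, and we prove continuous dependence on the data. Our existence theorem also admits bodies whose sound speed is only Lipschitz at the vacuum set. Finally, we give a necessary and sufficient condition for the fluid to remain as regular as the metric. For $\gamma\ge5$, smooth fluid data can leave every space $H^m$, $m>\frac52$, immediately.
\end{abstract}

\section{Introduction}

We study the Cauchy problem for an isolated body of perfect fluid in general relativity. The metric $g$, of signature $(-,+,+,+)$, and the fluid obey
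\begin{equation}\label{EE}
R_{\mu\nu}-\tfrac12Rg_{\mu\nu}=8\pi T_{\mu\nu},\qquad \nabla_\mu T^{\mu\nu}=0,
\end{equation}
where
\[
T^{\mu\nu}=(\epsilon+p)u^\mu u^\nu+pg^{\mu\nu},\qquad g_{\mu\nu}u^\mu u^\nu=-1 .
\]
Here $u$ is the four-velocity, $\epsilon\ge0$ the energy density and $p$ the pressure. The system is closed by the polytropic law
\[
p=K\epsilon^\gamma,\qquad K>0,\quad\gamma>1,
\]
and the sound speed $\sigma=\sqrt{dp/d\epsilon}$ must be less than one.

The Euler equations degenerate where $\epsilon=0$. Makino \cite{Mak} regularized them, in the Newtonian case, by means of the unknown $w$ given by
\begin{equation}\label{makino}
\epsilon=w^\beta,\qquad\beta=\frac2{\gamma-1}.
\end{equation}
The price is that the source of the gravitational field is not a smooth function of $w$; see also Gamblin \cite{Ga}. Rendall \cite{Re} and Oliynyk \cite{Oli} treated (\ref{EE}) for integer $\beta$. Brauer and Karp \cite{BK08} reached other exponents by using Triebel's weighted spaces $H_{s,\delta}$ of fractional order. They take a metric with $s$ derivatives and a fluid with $s-1$ derivatives, where
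\begin{equation}\label{old}
\tfrac72<s<\beta+\tfrac32 .
\end{equation}
This forces $\gamma<2$. In \cite{BK14} they take $s$ derivatives for both and obtain the range $\frac52<s<\beta+\frac32$, which forces $\gamma<3$; the upper bound is absent if $\beta$ is an integer. The lower bound is that of Hughes, Kato and Marsden \cite{HKM} for the vacuum equations. To our knowledge \cite{BK14} is the best result in this setting.

We show that neither $\gamma$ nor $s$ needs an upper bound. The proof rests on three observations.

First, the power $w^\beta$ need not be estimated in terms of $w$. The Hamiltonian constraint gives $\epsilon\in H_{s-2,\delta+2}$ initially, and the continuity equation preserves this. (That equation is used in \cite{BK14} to construct smooth iterates.) The usual estimate for the wave equation would need one more derivative of $\epsilon$. We recover it by taking the fluid velocity as multiplier and integrating by parts along the flow. A related gain is known for dust \cite{CB,HS,FOW}, and the multiplier itself is standard \cite{DS}.

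Second, in unit time sound travels a distance comparable to $w$. It is therefore enough to control the fluid on moving balls of radius comparable to $w$, in norms that scale like the Lipschitz norm. This Whitney type localization is in the spirit of the theory of weakly hyperbolic equations \cite{Ole}. The role of the rate at which $w$ vanishes is discussed in \cite{JM} for a gas without gravitation.

Third, gravitational waves are not confined to these balls, but they cross them faster than sound. Their leading effect on the fluid can be removed by a corrector, as in the classical decoupling of modes with different speeds \cite{Ta}. What remains is a singular integral of the density. It is bounded because $\epsilon$ vanishes like a positive power of the radius, however small that power is.

Section \ref{sec:ivp} contains the hyperbolic reduction and Section \ref{sec:results} the results. The initial data are treated in Section \ref{sec:data} and the evolution in Section \ref{sec:exist}. Section \ref{sec:sharp} determines when additional regularity of the fluid persists. The tools concerning function spaces are collected in the Appendix.

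As in \cite{BK08,BK14}, uniqueness is understood in harmonic coordinates. The sound speed is always Lipschitz, so the boundary behavior $\sigma\sim{\rm dist}^{1/2}$ of static stars is not covered.

\section{The Initial Value Problem for the Einstein--Euler System}\label{sec:ivp}

We work on $[0,T]\times\R^3$. The symbol $\partial$ stands for all first derivatives, $\nabla$ without an index is the spatial gradient, and $\eta$ is the Minkowski metric. Put
\[
v^i=u^i/u^0,\quad U=(w,v),\quad V=(g,U),\quad Z=(\partial g,\nabla U),\quad D=\partial_t+v\cdot\nabla .
\]
Let $\cO$ be the open set of values of $V$ for which $g_{00}<0$, $(g_{ij})>0$, the vector $(1,v)$ is timelike and $\gamma Kw^2<1$. We write $F(V)$ for any smooth function on $\cO$, possibly matrix valued.

\subsection{The Euler equations in symmetric hyperbolic form}

We use a variant of the reduction in \cite{BK08}. With $\sigma=\sqrt{\gamma K}\,w$ and $\kappa=\beta\sqrt{\gamma K}/(1+Kw^2)$, the Euler equations become
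\begin{equation}\label{euler}
\kappa^2u^\nu\partial_\nu w+\kappa\sigma\nabla_\nu u^\nu=0,\qquad
u^\nu\nabla_\nu u^\mu+\kappa\sigma(g^{\mu\nu}+u^\mu u^\nu)\partial_\nu w=0 .
\end{equation}
As usual, they are imposed in the vacuum region too. The vectors $e_i=\partial u/\partial v^i$ form a basis of $u^\perp$. Contracting the second equation with them, we get the equivalent system $A^\nu\partial_\nu U=F(V)\partial g$, where
\[
A^\nu=\begin{pmatrix}\kappa^2u^\nu&\kappa\sigma e_j^\nu\\ \kappa\sigma e_i^\nu&g(e_i,e_j)u^\nu\end{pmatrix}.
\]

\begin{lem}[The characteristics of the fluid]\label{lem:char}
On $\cO$ the matrix $A^0$ is positive definite. The matrices $\mathsf a^i=(A^0)^{-1}A^i$ have the form $v^iI+wF(V)$, and $\xi_0I+\mathsf a^i\xi_i$ is invertible for every null covector $\xi\neq0$.
\end{lem}

\begin{proof}
Let $\xi\ne0$ be causal and $Y=Y^ie_i$. Then $\xi(u)\neq0$ and $|\xi(Y)|\le|\xi(u)|\,|Y|_g$. The quadratic form of $\xi_\nu A^\nu$ at $(X,Y^i)$ is
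\[
\xi(u)\bigl(\kappa^2X^2+|Y|_g^2\bigr)+2\kappa\sigma X\xi(Y),
\]
which is definite since $|\sigma|<1$. Apply this to $dt$ and to null covectors. Finally, the diagonal blocks of $A^i-v^iA^0$ vanish and the others contain the factor $w$.
\end{proof}

The first equation in (\ref{euler}) reads
\begin{equation}\label{Dw}
Dw=w\Theta,\qquad\Theta=-\frac{1+Kw^2}{\beta u^0}\nabla_\nu u^\nu=F(V)Z .
\end{equation}
Define
\begin{equation}\label{rho}
\rho=w^\beta J(V),\qquad J=(1+Kw^2)^{-\beta/2}u^0\sqrt{-\det g}.
\end{equation}
Then $D\log J+\dv v=-\beta\Theta$, so $\partial_t\rho+\dv(\rho v)=0$. If $V$ is only Lipschitz and $w\ge0$, this holds in distributions: replace $w^\beta$ by $(w+\tau)^\beta$ and let $\tau\downarrow0$. So does $\nabla_\mu T^{\mu\nu}=0$, because $p=Kw^{\beta+2}$ is Lipschitz and $\sqrt{-\det g}\,(\epsilon+p)u^\mu u^\nu$ is the conserved current $(\rho,\rho v)$ times a Lipschitz function.

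\subsection{The reduced field equations}

Let $\Gamma^\alpha=g^{\mu\nu}\Gamma^\alpha_{\mu\nu}$, so that the harmonic condition is $\Gamma^\alpha=0$. The reduced Einstein equations arise on replacing $R_{\mu\nu}$ by $R_{\mu\nu}-\nabla_{(\mu}\Gamma_{\nu)}$. Put
\[
c^{\mu\nu}=g^{\mu\nu}/g^{00},\qquad\Box=c^{\mu\nu}\partial_\mu\partial_\nu,\qquad L=\partial_t+\mathsf a^i(V)\partial_i .
\]
The evolution equations take the form
\begin{equation}\label{sys}
\begin{cases}
\Box g=Q(g)[\partial g,\partial g]+S,\qquad S=\rho\,\Sigma(V),\\
LU=\mathsf b^\mu(V)\partial_\mu g,\\
\partial_t\rho+\dv(\rho v)=0,
\end{cases}
\end{equation}
with smooth $Q$, $\Sigma$ and $\mathsf b^\mu$. In the estimates we regard $\rho$ as an independent unknown. Then (\ref{sys}) contains no fractional power.

The data are a Riemannian metric $h$ on $\R^3$, a symmetric tensor $k$ and $U_0=(w_0,v_0)$. At $t=0$ we set
\begin{equation}\label{data}
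g_{00}=-1,\quad g_{0i}=0,\quad g_{ij}=h_{ij},\quad\partial_tg_{ij}=-2k_{ij},\quad\Gamma^\alpha=0,\quad U=U_0 .
\end{equation}
The condition $\Gamma^\alpha=0$ determines $\partial_tg_{0\mu}$ as a linear function of $(\nabla h,k)$. The constraint equations are
\begin{equation}\label{constr}
R(h)-|k|_h^2+({\rm tr}_hk)^2=16\pi z,\qquad
{}^{(3)}\nabla_jk^{ij}-{}^{(3)}\nabla^i{\rm tr}_hk=8\pi j^i,
\end{equation}
where
\begin{equation}\label{zj}
z=\frac{\epsilon_0+p_0|v_0|_h^2}{1-|v_0|_h^2},\qquad j=\frac{(\epsilon_0+p_0)v_0}{1-|v_0|_h^2}.
\end{equation}

\section{Function Spaces and the Principal Results}\label{sec:results}

Throughout the paper
\begin{equation}\label{param}
\gamma>1,\qquad s>\tfrac52,\qquad\delta\ge-\tfrac32,\qquad\tfrac32<a\le s-1,\qquad b=s-2 .
\end{equation}
Let $\jx=(1+|x|^2)^{1/2}$. Let $\psi_R$, $R=1,2,4,\dots$, be a partition of unity such that $\jx\simeq R$ on the support of $\psi_R$ and $|\nabla^j\psi_R|\le C_jR^{-j}$. The weighted spaces of \cite{Tr,BK08} have the norm
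\begin{equation}\label{norm}
\|f\|_{H_{m,\delta}}^2=\sum_RR^{2\delta+3}\|(\psi_Rf)(R\,\cdot)\|_{H^m}^2 .
\end{equation}
We use the abbreviation $\cH^m=H_{m,\delta+s-m}$. Thus
\[
\cH^s=H_{s,\delta},\qquad\cH^{s-1}=H_{s-1,\delta+1},\qquad\cH^b=H_{s-2,\delta+2}.
\]
The space $H^m_\ul$ has the norm $\sup_x\|f\|_{H^m(B(x,1))}$. On a ball $B(x,r)$ we measure regularity by the rescaled norm
\[
|f|_{x,r}=\|f(x+r\,\cdot)\|_{H^a(B(0,1))}.
\]

\begin{defn}[Data and solutions]
An \emph{initial data set} is a solution $(h,k,U_0)$ of (\ref{constr}) such that $h-I\in H_{s,\delta}$, $k\in H_{s-1,\delta+1}$, $w_0\ge0$, $\sup\gamma Kw_0^2<1$ and $\sup|v_0|_h<1$.

A \emph{solution} is a Lipschitz map $V$ from $[0,T]\times\R^3$ into a compact subset of $\cO$, with $w\ge0$, which satisfies (\ref{rho})--(\ref{data}) and
\[
g-\eta\in C([0,T],H_{s,\delta}),\qquad\partial_tg\in C([0,T],H_{s-1,\delta+1}).
\]
\end{defn}

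\subsection{Solution of the evolution equations}

The first theorem removes the upper bound in (\ref{old}).

\begin{thm}[Well-posedness for every $\gamma>1$]\label{thm:A}
Let $s>\frac72$. Every initial data set with $U_0\in H_{s-1,\delta+1}$ has a unique solution on some interval $[0,T]$. It satisfies (\ref{EE}) and the harmonic condition, and
\begin{equation}\label{fluidreg}
U\in C([0,T],H_{s-1,\delta+1}),\qquad\epsilon\in C([0,T],H_{s-2,\delta+2}).
\end{equation}
If a sequence of such data converges to $(h,k,U_0)$ in the norm of $H_{s,\delta}\times H_{s-1,\delta+1}\times H_{s-1,\delta+1}$, then the solutions exist on a common interval, and $(g,\partial_tg,U,\epsilon)$ converges in the above norms, uniformly in $t$.
\end{thm}

The existence part is a special case of a theorem for all $s>\frac52$, which uses the following hypotheses.
\begin{itemize}
\item[(A)] $U_0$ is Lipschitz, and $\sup\{|\nabla U_0|_{x,\theta w_0(x)}:w_0(x)>0\}<\infty$ for some $\theta>0$.
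\item[(B1)] $U_0\in H_{s-1,\delta+1}$.
\item[(B2)] $a\ge s-2$ and $\jx^{\delta+s}w_0^{\beta+2-s}\in L^2(\{w_0>0\})$.
\end{itemize}
By Lemma \ref{lem:balls}(i), condition (A) holds whenever $U_0\in H^{a+1}_\ul$. In particular, for $s>\frac72$ it follows from (B1), with $a=s-2$.

\begin{thm}[Existence and uniqueness for rough data]\label{thm:B}
Let an initial data set satisfy (A) and one of (B1), (B2). Then it has a unique solution on some interval $[0,T]$, and this solution satisfies (\ref{EE}) and the harmonic condition. Condition (A) holds at every time. Under (B1) we have (\ref{fluidreg}), and under (B2) that condition holds at every time. The time $T$ depends only on bounds for the quantities in the hypotheses and on a compact subset of $\cO$ containing the range of the data.
\end{thm}

The data of \cite{BK14} on $\R^3$ satisfy (A) and (B1), with $a=s-1$. So they can be evolved for all $\gamma$ and $s$. The next theorem says exactly when the fluid keeps its $s$ derivatives.

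\begin{thm}[Persistence of additional regularity]\label{thm:C}
Let an initial data set satisfy (B1) and $U_0\in H^{a+1}_\ul$. Its solution has $U\in L^\infty([0,T],H^{a+1}_\ul)$ for some $T>0$ if and only if $\epsilon_0\in H^a_\ul$.
\end{thm}

\begin{cor}[Immediate loss of regularity]\label{cor:loss}
Let $\beta\notin\mathbb N$, $2\beta+\frac32\le s<2\beta+\frac52$ and $-\frac32<\delta<-\frac12$. There is an initial data set with $w_0\in C_0^\infty$ and $v_0=0$ such that $U\notin L^\infty([0,T],H^m_\ul)$ whenever $T>0$, $m>\frac52$ and $m\ge2\beta+\frac32$.
\end{cor}

For $\gamma\ge5$ this covers every $m>\frac52$. Hence a theorem for all $\gamma$ and all $s>\frac52$ cannot keep the fluid in the Sobolev spaces of the classical hyperbolic theory. Condition (A) is the substitute.

\subsection{Solution of the constraint equations}

\begin{thm}[Data with a prescribed profile]\label{thm:D}
Let $-\frac32<\delta<-\frac12$. Let $(\hat w,\hat v)$ be bounded and satisfy (A), with $\hat w\ge0$ and $\sup|\hat v|<1$. Assume either (B2), or (B1) together with $\hat w^\beta\in H_{s-2,\delta+2}$. For every small $\tau>0$ there is a function $\phi>0$ and an initial data set with
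\[
h=\phi^4I,\qquad w_0=\tau\hat w,\qquad v_0=\phi^{-2}\hat v
\]
which satisfies the hypotheses of Theorem \ref{thm:B}.
\end{thm}

\begin{rem}[Examples]
A Lipschitz $U_0$ satisfies (A) if $w_0^{j-1}|\nabla^jU_0|\le C_j$ on $\{w_0>0\}$ for all $j\geq1$. In the following $\hat v\in C_0^\infty$ and $a=s-1$.
\begin{enumerate}
\item The function $\hat w=\exp(-1/(1-|x|^2))$, extended by zero, is allowed for all $\gamma$ and $s$.
\item Let $\hat w$ be a regularized distance \cite[Ch.~VI]{St} to the complement of a bounded open set. Then (B2) holds for $s\le\beta+2$. If the set is a Lipschitz domain, it holds for $s<\beta+\frac52$, so every $\gamma>1$ is reached. Here $\hat w$ is not $C^1$.
\item For $\gamma\ge2$, \emph{every} density profile $0\le\hat\epsilon\in C_0^\infty$ is allowed for some $s>\frac52$. Indeed, Glaeser's inequality $|\nabla\hat\epsilon|^2\le C\hat\epsilon$ gives $|\nabla^j\hat w|\le C_j\hat w\,\hat\epsilon^{-j/2}\le C_j'\hat w^{1-j}$. If $\gamma<5$, then (B2) holds for $s\le\beta+2$. If $\gamma\ge3$, then $\hat w\in C^{1,1}$, and (B1) holds for $s\le3$.
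\end{enumerate}
\end{rem}

\begin{rem}[The weight of the fluid]
In \cite{BK08} the fluid carries the weight $\delta+2$. Such data are included, since $H_{s-1,\delta+2}\subset H_{s-1,\delta+1}$. We do not claim this weight at later times, because the acceleration does not have it. If $h=\phi^4I$ with $\phi=1+m/2|x|$ and $U_0=0$ near infinity, then $\partial_tv=\phi^{-6}\nabla\phi^2\sim-mx/|x|^3$ there at $t=0$. For $m\ne0$ this is not in $H_{0,\delta+2}$.
\end{rem}

\section{The Initial Data}\label{sec:data}

\subsection{The regularity of the density}

\begin{lem}[A consequence of the Hamiltonian constraint]\label{lem:ham}
If an initial data set satisfies (B1), then $\rho_0\in\cH^b$. It depends continuously on $(h-I,k,U_0)\in\cH^s\times\cH^{s-1}\times\cH^{s-1}$.
\end{lem}

\begin{proof}
By (\ref{constr}), $z$ is the sum of $F(h)\nabla^2h$ and of terms quadratic in $(\nabla h,k)$. So $z\in\cH^b$ by Lemma \ref{lem:prod}(iii). By (\ref{zj}), $z=\epsilon_0F(V_0)$ with $F\ge1$. Hence $\rho_0=zJ(V_0)/F(V_0)$, and the same lemma applies.
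\end{proof}

The constraints will be used only here and for the harmonic condition.

\subsection{Approximation by smooth data}

We call $\ell:\R^3\to(0,\frac18]$ a \emph{scale} if $\inf\ell>0$ and its Lipschitz constant is at most $\frac18$. No estimate will depend on $\inf\ell$. Define
\[
\|f\|_{\cU_\ell}=\sup_x|f|_{x,\ell(x)},\qquad
\|f\|_{\cK_\ell}^2=\int\jx^{2(\delta+s)}\ell(x)^{-2b}|f|_{x,\ell(x)}^2\,dx .
\]
For a state $(g,\partial_tg,U,\rho)$ in which $U$ equals a constant $U_\infty$ near infinity, put
\[
N_\ell=\|g-\eta\|_{\cH^s}+\|\partial_tg\|_{\cH^{s-1}}+\|\rho\|_{\cH^b}+\|(\nabla U,\rho)\|_{\cU_\ell}
+\begin{cases}\|U-U_\infty\|_{\cH^{s-1}}&\text{in case (B1)},\\ \|\rho\|_{\cK_\ell}&\text{in case (B2)}.\end{cases}
\]

By Lemma \ref{lem:balls}(i) we may decrease $\theta$ in (A). Fix it so that (A) holds with $3\theta$, and so that $2\ell^n$ is a scale for all $n\ge1$, where
\[
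\ell^n=\theta(w_0+1/n).
\]
Let $\mathcal J_n$ be the standard mollifier of radius $\theta/n$. Let $\chi_n(x)=\chi(x/n)$, where $\chi\in C_0^\infty$, $0\le\chi\le1$ and $\chi=1$ near $0$. To define the $n$-th approximate data, apply $\chi_n\mathcal J_n$ to the initial values of $(g-\eta,\partial_tg,U,\rho)$, and then add $1/n$ to $w$. These data need not satisfy (\ref{rho}) or the constraints.

\begin{lem}[Uniform bounds]\label{lem:approx}
Under the hypotheses of Theorem \ref{thm:B} there are $M_0$ and a compact set $\cC\subset\cO$ such that, for large $n$, the approximate data and $\ell_0=\ell^n$ satisfy
\begin{equation}\label{init}
V\in\cC,\qquad0<w\le M_0\ell_0,\qquad0\le\rho\le M_0\ell_0^\beta,\qquad N_{\ell_0}\le M_0 .
\end{equation}
\end{lem}

\begin{proof}
The first three properties hold because $V_0$ is Lipschitz and $h\to I$ at infinity. The operators $\chi_n\mathcal J_n$ are uniformly bounded on the weighted spaces. In case (B1) this bounds all the $\cH^m$-norms, by Lemma \ref{lem:ham}.

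Next, for any $f$,
\begin{equation}\label{moll}
|\mathcal J_nf|_{x,\ell^n(x)}\le C\begin{cases}|f|_{x,3\theta w_0(x)},&w_0(x)\ge1/n,\\ n^3\int_{B(x,3\theta/n)}|f|,&w_0(x)<1/n.\end{cases}
\end{equation}
In the first case $\mathcal J_nf$ is an average of translates by at most $\theta w_0(x)$. In the second case we let all derivatives fall on the mollifier. Together with (A), this bounds $\nabla U$ in $\cU_{\ell^n}$.

On $B(x,3\theta w_0(x))$ the function $w_0/w_0(x)$ takes values in $[\frac12,\frac32]$ and has a bounded rescaled norm. So every $f=w_0^\beta F(V_0)$, and in particular $\rho_0$, satisfies
\[
|f|_{x,3\theta w_0(x)}\le Cw_0(x)^\beta .
\]
This bounds $\rho$ in $\cU_{\ell^n}$.

Finally assume (B2), and let $\varpi=w_0^{\beta-b}1_{\{w_0>0\}}$. By (\ref{moll}), $\ell^n(x)^{-b}|\mathcal J_nf|_{x,\ell^n(x)}$ is bounded by $C\varpi(x)$ if $w_0(x)\ge1/n$. Otherwise it is bounded by $C$ times the mean of $\varpi$ over $B(x,3\theta/n)$, since $w_0\le2/n$ on that ball. With Lemma \ref{lem:balls}(iii) we obtain
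\begin{equation}\label{B2}
\|\chi_n\mathcal J_nf\|_{\cH^b}\le C\|\chi_n\mathcal J_nf\|_{\cK_{\ell^n}}\le C\|\jx^{\delta+s}\varpi\|_{L^2},
\end{equation}
which bounds the remaining norms.
\end{proof}

\subsection{Construction of data}

\begin{proof}[Proof of Theorem \ref{thm:D}]
We use the conformal method. Put $k=\phi^{-2}\mathcal LX$, where $(\mathcal LX)_{ij}=\partial_iX_j+\partial_jX_i-\frac23\delta_{ij}\dv X$. Since $|v_0|_h=|\hat v|$, the functions $z$ and $\hat\jmath=\phi^2j$ do not depend on $\phi$. They have the form $\tau^\beta\hat w^\beta F(\tau\hat w,\hat v)$. So they are $O(\tau^\beta)$ in $\cH^b$, by Lemma \ref{lem:prod} in case (B1), and by letting $n\to\infty$ in (\ref{B2}) in case (B2). The constraints become
\[
\Delta\phi+2\pi z\phi^5+\tfrac18\phi^{-7}|\mathcal LX|^2=0,\qquad\dv\mathcal LX-8\pi\phi^8\hat\jmath=0 .
\]
By Lemma \ref{lem:prod}, the left sides define a $C^1$ map of $(\phi-1,X)\in\cH^s$ and $(z,\hat\jmath)\in\cH^b$ into $\cH^b$, near zero. Its derivative in $(\phi,X)$ at zero is $(\Delta,\dv\mathcal L)$. For $-\frac32<\delta<-\frac12$ these two operators are isomorphisms from $H_{s,\delta}$ to $H_{s-2,\delta+2}$; see \cite[\S6.2]{BK08} and \cite{Max}. The implicit function theorem gives the solution. Multiplication of $\hat v$ by $\phi^{-2}$ preserves (A) and (B1), by Lemmas \ref{lem:prod} and \ref{lem:balls}(i).
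\end{proof}

\section{Local Existence for the Evolution Equations}\label{sec:exist}

\subsection{Strategy}

We first bound smooth solutions of (\ref{sys}), and then pass to the limit. Let $\Phi_t$ be the flow of $v$. Given $\ell_0$, put $\ell_t=\ell_0\circ\Phi_t^{-1}$, and let $N(t)$ be the norm $N_{\ell_t}$ of the solution at time $t$. Fix a compact neighborhood $\cC'\subset\cO$ of $\cC$.

\begin{prop}[A priori bound]\label{prop:apriori}
Given $M_0$ and $\cC$, there are $T,M>0$ with the following property. Let $(V,\rho)$ be a smooth solution of (\ref{sys}) on $[0,T']$, $T'\le T$, which equals a constant $(\eta,U_\infty,0)$ outside a compact set. Suppose that $2\ell_0$ is a scale and that the data satisfy (\ref{init}). Then $V\in\cC'$ and $N(t)\le M$ on $[0,T']$.
\end{prop}

The proof occupies the rest of this subsection and the next two. Since $N$ is continuous, we may assume that $V\in\cC'$ and $N\le M$, and improve these bounds. Constants $C_0$ depend on $M_0$, $\cC'$ and the fixed parameters. Constants $C$ may also depend on $M$. We shall prove that
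\begin{equation}\label{goal}
N(t)\le C_0+CT
\end{equation}
when $T$ is small in terms of $M$. It then suffices to choose $M$ large and afterwards $T$ small.

The assumption gives $|\partial V|\le C$. Hence for small $T$ the values of $V$ stay in the interior of $\cC'$, the maps $\Phi_t^{\pm1}$ have Lipschitz constant at most $2$, and $|\Phi_t(x)-x|\le\frac12$. In particular $\ell_t$ is a scale. By (\ref{Dw}) and the continuity equation, $w$ and $\rho$ change at most by a factor $2$ along the flow. Therefore
\begin{equation}\label{small}
w\le2M_0\ell_t,\qquad0\le\rho\le2M_0\ell_t^\beta .
\end{equation}
By Lemma \ref{lem:balls},
\begin{equation}\label{local}
|F(V)|_{x,r}+|Z|_{x,r}+|\rho|_{x,r}\le C\qquad\text{for }r\le3\ell_t(x).
\end{equation}

\subsection{Energy estimates in the weighted spaces}

We write $\|\cdot\|$ for the norm of $L^2(\R^3)$ and $\bar g=g-\eta$. For $\lambda\in2^{\mathbb Z}$ let $\Pi_\lambda$ be the usual smooth Fourier cutoff, whose symbol is $1$ for $|\xi|\le\lambda$ and $0$ for $|\xi|\ge2\lambda$. Let $\Delta_\lambda=\Pi_\lambda-\Pi_{\lambda/2}$. For $\lambda\ge1/R$ define $P=P_{R,\lambda}$ by
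\[
Pf=\Delta_\lambda(\psi_Rf)\quad\text{if }\lambda>1/R,\qquad Pf=\Pi_\lambda(\psi_Rf)\quad\text{if }\lambda=1/R .
\]
For a family of functions $f_P$ put
\[
\|f_P\|_{(m)}^2=\sum_{R,\lambda}R^{2(\delta+s)}\lambda^{2m}\|f_P\|^2 .
\]
Rescaling (\ref{norm}) shows that $\|f\|_{\cH^m}\simeq\|Pf\|_{(m)}$. Set
\begin{align*}
y_P&=R^{\delta+s}\lambda^b\bigl\{\lambda\|\partial P\bar g\|+\lambda^2\|P\bar g\|+\|PS\|+\|P\rho\|+\|P\nabla U\|\bigr\},\\
e_P&=R^{\delta+s}\lambda^b\bigl\{\lambda\|\Box P\bar g-PS\|+\|DPS\|+\|DP\rho\|+\|LP\nabla U\|\bigr\}.
\end{align*}
In case (B2) the terms with $\nabla U$ are omitted. Note that $S$ is counted with two derivatives fewer than $g$.

\begin{lem}[An energy estimate which gains two derivatives]\label{lem:block}
For every $P$,
\begin{equation}\label{block}
y_P(t)\le C_0y_P(0)+C\int_0^t(y_P+e_P)\,dt' .
\end{equation}
\end{lem}

\begin{proof}
For $PS$, $P\rho$ and $P\nabla U$ we use the $L^2$ estimates of $D$ and of the symmetric operator $A^0L$, which need only Lipschitz coefficients. For the metric we use
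\begin{equation}\label{energy}
\mathcal E[\phi]=\int\Bigl(c^{0\nu}\partial_\nu\phi\,D\phi-\tfrac12c^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi\Bigr)dx .
\end{equation}
Since $dt$ and $(1,v)$ are timelike, $\mathcal E[\phi]\simeq\|\partial\phi\|^2$, with constants depending on $\cC'$. The divergence theorem gives
\[
\frac d{dt}\mathcal E[\phi]=\int\Box\phi\,D\phi\,dx+O(C\|\partial\phi\|^2).
\]
Take $\phi=P\bar g$ and move $D$ onto the source:
\[
\frac d{dt}\Bigl(\mathcal E[\phi]-\int\phi\,PS\Bigr)=\int(\Box\phi-PS)D\phi-\int\phi\,(DPS+PS\dv v)+O(C\|\partial\phi\|^2).
\]
Add $C_0\lambda^{-2}\|PS\|^2$ to the bracket on the left. If $\lambda=1/R$, add also $\lambda^2\|\phi\|^2$; for the other blocks $\lambda\|\phi\|\le2\|\nabla\phi\|$. For large $C_0$ the sum is equivalent to $\mathsf y^2$, where
\[
\mathsf y=\|\partial\phi\|+\lambda\|\phi\|+\lambda^{-1}\|PS\| .
\]
Since $1/R\le1$, its derivative is at most $C\mathsf y\,(\mathsf y+\|\Box\phi-PS\|+\lambda^{-1}\|DPS\|)$. This proves (\ref{block}).
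\end{proof}

\begin{lem}[The error terms]\label{lem:err}
We have $\sum_P(y_P^2+e_P^2)\le C$ and $\sum_Py_P(0)^2\le C_0$.
\end{lem}

\begin{proof}
\emph{The metric.} Since $c^{00}=1$, the function $\Box P\bar g-PS$ is the sum of $PQ$ and of terms
\[
[c\,\partial_i,P]\partial_\mu g,\qquad c\,\partial_i[\partial_\mu,P]\bar g,\qquad c=c^{i\mu}(g).
\]
By Lemma \ref{lem:prod}, the functions $Q$, $\partial g$, $c\,\partial g$ and $\nabla c$ are bounded in $\cH^{s-1}\subset L^\infty$. So $PQ$ and the first commutator are bounded in $\|\cdot\|_{(s-1)}$, by Lemma \ref{lem:comm}(a). The operator $[\partial_\mu,P]$ is $P$ with $\partial_\mu\psi_R$ in place of $\psi_R$. Hence the last term is bounded by $C\|\bar g\|_{\cH^s}$.

\emph{The density.} Let $f=\rho F(V)$, which includes $S$ and $\rho$. By (\ref{sys}), $Df$ has the form $\rho F(V)Z$. We claim that
\begin{equation}\label{products}
\|\rho F(V)\|_{\cH^b}+\|\rho F(V)Z\|_{\cH^b}\le C .
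\end{equation}
In case (B1), $F(V)$ and $\partial g$ are bounded in the multiplier space $\cM$ of the Appendix, while $\rho$ and $\nabla U$ are bounded in $\cH^b\cap L^\infty$. So Lemma \ref{lem:prod} applies. In case (B2), both functions are bounded in $\cK_{\ell_t}$ by (\ref{local}), and Lemma \ref{lem:balls}(iii) applies. Now
\[
DPf=PDf+[v^i\partial_i,P]f .
\]
This is bounded in $\|\cdot\|_{(b)}$ by (\ref{products}) and Lemma \ref{lem:comm}. We use part (a) in case (B1) and part (c) in case (B2).

\emph{The fluid, in case (B1).} For $W=\partial_kU$ we have
\begin{equation}\label{LW}
LW=\partial_k(\mathsf b^\mu\partial_\mu g)-(\partial_k\mathsf a^i)\partial_iU .
\end{equation}
Here $\mathsf b^\mu\partial_\mu g$ is bounded in $\cH^{s-1}$. Also $\nabla\mathsf a^i=F(V)\nabla U+F(V)\nabla g$, where the first term is bounded in $\cH^b\cap L^\infty$ and the second in $\cM$. Thus $\|LW\|_{\cH^b}\le C$. Parts (a) and (b) of Lemma \ref{lem:comm}, applied to these two terms, give $\|[\mathsf a^i\partial_i,P]W\|_{(b)}\le C$.

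The bounds for $y_P$ follow from (\ref{products}), whose constant at $t=0$ is $C_0$.
\end{proof}

The two lemmas and Minkowski's inequality give
\begin{equation}\label{CL}
\Bigl(\sum_P\sup_ty_P(t)^2\Bigr)^{1/2}\le C_0+CT .
\end{equation}
In case (B1) we also have $\|\partial_tU\|_{H_{0,\delta+1}}=\|F(V)Z\|_{H_{0,\delta+1}}\le C$. By Lemma \ref{lem:prod}(i), all the $\cH^m$-norms in $N(t)$ therefore satisfy (\ref{goal}).

\subsection{Energy estimates on moving balls}

Fix $x_0\in\R^3$, and put $X(t)=\Phi_t(x_0)$ and $r=\ell_0(x_0)=\ell_t(X(t))$. All constants below are independent of $x_0$ and $r$.

\begin{lem}[A local energy estimate]\label{lem:tube}
For smooth $f$,
\[
|f(t)|_{X(t),r}\le C_0|f(0)|_{x_0,2r}+C\int_0^t\bigl(|f|_{X,2r}+|Lf|_{X,2r}\bigr)dt' .
\]
The same holds with $D$ in place of $L$.
\end{lem}

\begin{proof}
In the variables $(t,y)$ with $x=X(t)+ry$,
\[
L=\partial_t+\tilde{\mathsf a}^i\partial_{y^i},\qquad\tilde{\mathsf a}^i=r^{-1}\bigl(\mathsf a^i(V)-v^i(t,X)I\bigr).
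\]
At $y=0$ we have $|\tilde{\mathsf a}^i|\le Cw/r\le C$, by Lemma \ref{lem:char} and (\ref{small}). Moreover $\nabla_y\tilde{\mathsf a}^i=F(V)Z$. So (\ref{local}) bounds $\tilde{\mathsf a}^i$ in $H^{a+1}(B(0,3))$.

For $j=1,2$ let $\zeta_j\in C_0^\infty(B(0,j+1))$ equal $1$ on $B(0,j)$. With $\Lambda=(1-\Delta_y)^{1/2}$,
\[
(\partial_t+\zeta_2\tilde{\mathsf a}^i\partial_i)\Lambda^a(\zeta_1f)
=\Lambda^a\bigl(\zeta_1Lf+\tilde{\mathsf a}^i(\partial_i\zeta_1)f\bigr)+[\zeta_2\tilde{\mathsf a}^i,\Lambda^a]\partial_i(\zeta_1f).
\]
By Lemma \ref{lem:fourier}, the $L^2$-norm of the right side is at most $C(|f|_{X,2r}+|Lf|_{X,2r})$. The operator on the left is symmetrized by $A^0(V)$. This matrix has Lipschitz constant at most $C$ in $(t,y)$, and $C_0^{-1}\le A^0\le C_0$. The $L^2$ energy estimate gives the claim. The proof for $D$ is the same.
\end{proof}

Since $D\rho=-\rho\dv v$, the lemma and (\ref{local}) give
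\[
|\rho(t)|_{X(t),r}\le C_0|\rho(0)|_{x_0,2r}+C\int_0^t|\rho|_{X,2r}\,dt' .
\]
Take the supremum over $x_0$, or the norm in $L^2(dx_0)$ with the weight $\langle x_0\rangle^{\delta+s}\ell_0^{-b}$. By Lemma \ref{lem:balls}(ii) and the bounds on $\Phi_t$, this proves (\ref{goal}) for $\|\rho\|_{\cU_{\ell_t}}$ and, in case (B2), for $\|\rho\|_{\cK_{\ell_t}}$.

It remains to estimate $W=\partial_kU$. By (\ref{LW}),
\begin{equation}\label{LW2}
LW=\mathsf b^\mu\partial_\mu\partial_kg+F(V)[Z,Z].
\end{equation}
The first term has too many derivatives, and we remove it.

\begin{lem}[The corrector]\label{lem:corr}
If $T$ is small, there is a smooth function $\Psi$ such that
\[
|\Psi|_{X,2r}\le C_0,\qquad|L\Psi-\mathsf b^\mu\partial_\mu\partial_kg|_{X,2r}\le C .
\]
\end{lem}

\begin{proof}
\emph{Step 1. The symbol.} For $V\in\cO$ and $\xi\in\R^3\setminus0$, the monic polynomial $\xi_0\mapsto c^{\mu\nu}\xi_\mu\xi_\nu$ has two distinct real roots. By Lemma \ref{lem:char} there is a unique matrix polynomial $\mathsf n^0\xi_0+\mathsf n'$ which agrees at both roots with
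\[
(\xi_0+\mathsf a^i\xi_i)^{-1}\xi_k\mathsf b^\mu\xi_\mu .
\]
Put $\mathsf n^i=\mathsf n'\xi_i/|\xi|^2$. The matrices $\mathsf n^\mu(V,\xi)$ are smooth and homogeneous of degree zero in $\xi$. For all $\xi_0$,
\begin{equation}\label{symbol}
(\xi_0+\mathsf a^i\xi_i)\,\mathsf n^\mu\xi_\mu=\xi_k\mathsf b^\mu\xi_\mu+\mathsf n^0c^{\mu\nu}\xi_\mu\xi_\nu ,
\end{equation}
since both sides are quadratic in $\xi_0$, have the same leading coefficient and agree at two points.

Expand $\mathsf n^\mu=\sum_{l\ge1}\mathsf n^\mu_l(V)Y_l(\xi/|\xi|)$ in an orthonormal basis of spherical harmonics, ordered by degree. On $\cC'$ the coefficients and their derivatives decay faster than any power of $l$. We also write $Y_l$ for the corresponding Fourier multiplier. Its norm on $H^a$ grows at most polynomially in $l$. Away from the origin, the $j$-th derivatives of its kernel are bounded by $C_{j,l}|x|^{-3-j}$, with $C_{j,l}$ polynomial in $l$ \cite[Ch.~III, \S3]{St}. So all sums over $l$ below converge, and we suppress these polynomial factors.

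\emph{Step 2. Definition of $\Psi$.} Let $\zeta\in C_0^\infty(B(x_0,3))$ equal $1$ on $B(x_0,2)$, which contains $B(X(t),3r)$. Put
\[
\phi=\zeta\bar g,\qquad\Psi=\sum_l\mathsf n_l^\mu(V)\,Y_l\partial_\mu\phi .
\]
By (\ref{CL}), $\|\partial\phi\|_{H^a}\le C_0+CT$. By (\ref{local}), the time derivative of $V(t,X(t)+2ry)$ is bounded by $C$ in $H^a(B(0,1))$, so $|V|_{X,2r}\le C_0+CT$. If $CT\le1$, Lemma \ref{lem:balls}(i) gives $|\Psi|_{X,2r}\le C_0$.

\emph{Step 3. The equation for $\Psi$.} For each constant $V$, (\ref{symbol}) is an identity between operators. Apply it to $\phi$, and at each point insert $V=V(t,x)$. This gives
\[
L\Psi-\mathsf b^\mu\partial_\mu\partial_k\phi=\sum_l\bigl(L\mathsf n_l^\mu(V)\bigr)Y_l\partial_\mu\phi+\sum_l\mathsf n_l^0(V)\,\Box Y_l\phi .
\]
The first sum is bounded by (\ref{local}). In the second we write
\[
\Box Y_l\phi=[\Box,Y_l]\phi+Y_l\bigl(\zeta Q+[\Box,\zeta]\bar g\bigr)+Y_l(\zeta S).
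\]
The middle term is bounded in $H^a$, since $a\le s-1$. The first is a sum of terms $[c^{i\mu},Y_l]\partial_i\partial_\mu\phi$. These do not change on $B(x_0,3)$ if $c^{i\mu}$ is cut off outside that ball, and then Lemma \ref{lem:fourier} bounds them in $H^a$. By Lemma \ref{lem:balls}(i), both terms are bounded in $|\cdot|_{X,2r}$.

\emph{Step 4. The field of the matter.} It remains to show that $|Y_l(\zeta S)|_{X,2r}\le C$. Let $\zeta_r$ be a cutoff at scale $r$ which equals $1$ on $B(X,\frac52r)$ and is supported in $B(X,3r)$. Since $Y_l$ commutes with dilations,
\[
|Y_l(\zeta_rS)|_{X,2r}\le C|S|_{X,3r}\le C .
\]
If $x\in B(X,2r)$ and $x'$ lies in the support of $\zeta-\zeta_r$, then $r/2\le|x-x'|\le4$. Hence $\ell_t(x')\le C|x-x'|$, and (\ref{small}) gives $|S(x')|\le C|x-x'|^\beta$. For every $j\ge0$ it follows that
\[
r^j\bigl|\nabla^jY_l((\zeta-\zeta_r)S)(x)\bigr|\le C_j\int_{r/2\le|y|\le4}r^j|y|^{\beta-3-j}dy\le C_j'\int_{|y|\le4}|y|^{\beta-3}dy .
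\]
The last integral is finite for every $\beta>0$.
\end{proof}

By (\ref{LW2}), (\ref{local}) and Lemma \ref{lem:corr}, both $W-\Psi$ and $L(W-\Psi)$ are bounded by $C$ in $|\cdot|_{X,2r}$. Lemma \ref{lem:tube} yields
\[
|W(t)|_{X(t),r}\le|\Psi(t)|_{X(t),r}+C_0|(W-\Psi)(0)|_{x_0,2r}+CT\le C_0+CT .
\]
This completes the proof of (\ref{goal}) and of Proposition \ref{prop:apriori}.\qed

\subsection{Construction of the solution}\label{sec:limit}

\emph{Smooth solutions.} Take the data of Lemma \ref{lem:approx}, for which $w\ge1/n$. Write $\rho=\vartheta w^\beta J(V)$. By the computation after (\ref{rho}), the last equation of (\ref{sys}) becomes $D\vartheta=0$. With the usual first order form of the wave equation, we obtain a symmetric hyperbolic system for $(g,\partial g,U,\vartheta)$ whose coefficients are smooth on $\{w>0\}$. It has a smooth local solution, which is constant outside a compact set \cite[Ch.~2]{Maj}.

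The principal coefficients depend only on $V$, and those of the wave equation only on $g$. Hence Moser's inequalities bound all Sobolev norms as long as $V$ stays in a compact subset of $\cO\cap\{w>0\}$ and $\partial V$, $\vartheta$, $\nabla\vartheta$ stay bounded. For $f=\partial g$ one uses here the form
\[
\|[\nabla^j,c]\nabla f\|\le C\bigl(\|\nabla c\|_\infty\|f\|_{H^j}+\|f\|_\infty\|\nabla c\|_{H^j}\bigr).
\]
Proposition \ref{prop:apriori}, (\ref{Dw}) and $D\vartheta=0$ guarantee these conditions. So the solutions $(V_n,\rho_n)$ exist on an interval $[0,T]$ independent of $n$, and they satisfy $N\le M$ and (\ref{CL}).

\emph{The limit.} The $V_n$ are uniformly Lipschitz, $\partial g_n$ is bounded in $H^{s-1}_\ul$, and $\partial^2g_n$ is bounded in $L^2_\ul$. Also $\rho_n$ is bounded and $\partial_t\rho_n=-\dv(\rho_nv_n)$. Along a subsequence, $V_n$ and $\partial g_n$ therefore converge locally uniformly, and $\rho_n(t)$ converges weak-$*$ for every $t$. The remaining derivatives occur linearly in (\ref{sys}) and converge weakly. Thus the limit $(V,\rho)$ solves (\ref{sys}) with the given data, and $w\ge0$.

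Both $\rho$ and $w^\beta J(V)$ are bounded solutions of the continuity equation with the same initial value. Testing with compactly supported Lipschitz solutions of $D\varphi=0$ shows that they coincide. This is (\ref{rho}).

\emph{Regularity.} By Fatou's lemma the limit satisfies (\ref{CL}). Each of $P\bar g$, $P\partial_tg$, $P\rho$ and $P\nabla U$ is continuous in $t$ with values in $L^2$. The supremum in (\ref{CL}) is inside the sum, so dominated convergence gives
\[
(\bar g,\partial_tg,\rho)\in C([0,T],\cH^s\times\cH^{s-1}\times\cH^b).
\]
In case (B1) it also gives $\nabla U\in C([0,T],\cH^b)$. Since $\partial_tU$ is bounded in $H_{0,\delta+1}$, (\ref{fluidreg}) follows from Lemma \ref{lem:prod}.

By weak lower semicontinuity, $|\nabla U(t)|_{\Phi_t(x),\theta w_0(x)}\le M$ whenever $w_0(x)>0$. Moreover $\frac12w_0\le w(t)\circ\Phi_t\le2w_0$. Hence (A) holds at time $t$, and so does (B2) if it holds initially.

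\emph{The harmonic condition.} By (\ref{sys}) and $H^{1/2}\subset L^3$, every solution satisfies
\begin{equation}\label{second}
\partial^2g\in C([0,T],L^2_\loc)\cap L^\infty([0,T],L^3_\ul).
\end{equation}
This suffices for the classical argument \cite[\S10.2]{Wa}. The constraints and (\ref{data}) give $\Gamma^\alpha=\partial_t\Gamma^\alpha=0$ at $t=0$. The contracted Bianchi identity holds in distributions, by approximation of $g$ in $C^1\cap H^2_\loc$. Together with $\nabla_\mu T^{\mu\nu}=0$ it gives
\[
|\partial_\mu(g^{\mu\nu}\partial_\nu\Gamma)|\le C|\partial\Gamma|+C(1+|\partial^2g|)|\Gamma|,\qquad\Gamma=(\Gamma^\alpha).
\]
We have
\begin{equation}\label{L3}
\|f_1f_2\|\le C\|f_1\|_{L^3_\ul}\|f_2\|_{H^1}.
\end{equation}
So the $H^1$ energy estimate for $\jx^{-2}\Gamma$, which is valid for Lipschitz coefficients, shows that $\Gamma=0$. Hence (\ref{EE}) holds.

\subsection{Well-posedness}

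For $\beta<1$ the density is not a Lipschitz function of $w$. We therefore write the difference of two densities as a divergence and use the multiplier $D$ again.

\begin{thm}[Uniqueness]\label{thm:unique}
Two solutions $V$, $V'$ with the same data coincide.
\end{thm}

\begin{proof}
Let $D$, $L$, $\Box$ and $\mathcal E$ belong to $V$. Define a bounded vector field $\mathbf m$ by solving, along almost every flow line of $v$,
\[
D\mathbf m=(\mathbf m\cdot\nabla)v-\mathbf m\dv v-\rho'(v-v'),\qquad\mathbf m(0)=0 .
\]
If $\varphi$ is Lipschitz with compact support and $D\varphi=0$, then $D\partial_i\varphi=-\partial_iv\cdot\nabla\varphi$ along almost every flow line. Consequently
\[
\frac d{dt}\int\mathbf m\cdot\nabla\varphi=-\int\rho'(v-v')\cdot\nabla\varphi=-\frac d{dt}\int(\rho-\rho')\varphi .
\]
Since $\varphi$ can be prescribed at any one time, $\rho-\rho'=\dv\mathbf m$.

Put $\omega=\jx^{-2}$, $\phi=\omega(g-g')$, $Y=\omega(U-U')$, $\mathbf n=\omega\Sigma(V)\mathbf m$ and
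\[
\mathsf y^2=\|\partial\phi\|^2+\|\phi\|^2+\|Y\|^2+\|\omega\mathbf m\|^2 .
\]
Subtract the equations. Using (\ref{second}) and (\ref{L3}) for the term $\phi\,\partial^2g'$, we find
\[
\|\Box\phi-\dv\mathbf n\|+\|LY\|+\|D(\omega\mathbf m)\|+\|D\mathbf n\|\le C\mathsf y .
\]
The function $\phi$ is of class $H^2$ in space and time, and $[\nabla,D]=\nabla v\cdot\nabla$. Therefore
\[
\frac d{dt}\mathcal E[\phi]=-\int\mathbf n\cdot\nabla D\phi+O(\mathsf y^2)=-\frac d{dt}\int\mathbf n\cdot\nabla\phi+O(\mathsf y^2).
\]
For large $C_1$ the quantity
\[
\mathcal E[\phi]+\int\mathbf n\cdot\nabla\phi+\|\phi\|^2+\int A^0Y\cdot Y+C_1\|\omega\mathbf m\|^2
\]
is equivalent to $\mathsf y^2$. It vanishes at $t=0$, and its derivative is $O(\mathsf y^2)$. Hence $\mathsf y=0$.
\end{proof}

Theorem \ref{thm:B} is now proved.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Apply Theorem \ref{thm:B} with $a=b>\frac32$. Only the continuous dependence remains. Let
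\[
\mathbf u=(\bar g,\partial_tg,U,\rho),\qquad\mathbf X=\cH^s\times\cH^{s-1}\times\cH^{s-1}\times\cH^b,
\]
and let $\mathbf u_n$ be the solutions for the converging data. They exist on a common interval and are bounded in $\mathbf X$. By Lemma \ref{lem:ham}, $\mathbf u_n(0)\to\mathbf u(0)$ in $\mathbf X$. The compactness argument of Section \ref{sec:limit} and Theorem \ref{thm:unique} show that $\mathbf u_n\to\mathbf u$ locally uniformly. So each single block $P\mathbf u_n$ converges in every Sobolev norm, uniformly in $t$.

The proof of Lemma \ref{lem:block} uses only Lipschitz bounds on $V$. It therefore applies to $\mathbf u$ and $\mathbf u_n$, and Gronwall's inequality gives
\begin{equation}\label{gron}
\sup_{[0,t]}y_P\le C\Bigl(y_P(0)+\int_0^te_P\Bigr),
\end{equation}
and likewise for the quantities $y_P^n$, $e_P^n$ of $\mathbf u_n$. The error terms in Lemma \ref{lem:err} are multilinear in $\bar g$, $Z$, $\rho$ and functions $F(V)$. Since now $\cH^b\subset L^\infty$, the estimates used there also bound their differences:
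\[
\|e_P^n-e_P\|_{\ell^2}+\|\partial_t(U_n-U)\|_{H_{0,\delta+1}}\le C\|\mathbf u_n-\mathbf u\|_{\mathbf X}.
\]

Let $d(t)=\limsup_n\sup_{[0,t]}\|\mathbf u_n-\mathbf u\|_{\mathbf X}$. A finite set $\mathcal F$ of blocks contributes nothing to $d$. We bound the other blocks of $\mathbf u_n$ and $\mathbf u$ separately by (\ref{gron}), and obtain
\[
d(t)\le C\Bigl(\sum_{P\notin\mathcal F}\Bigl(y_P(0)+\int_0^Te_P\Bigr)^2\Bigr)^{1/2}+C\int_0^td(t')\,dt' .
\]
The first term tends to zero as $\mathcal F$ increases. Hence $d=0$. The convergence of $\epsilon=\rho/J(V)$ follows from Lemma \ref{lem:prod}.
\end{proof}

\section{Persistence and Loss of Regularity}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:C}]
If $\epsilon_0\in H^a_\ul$, the approximate data satisfy (\ref{init}) with the constant $\ell_0=\frac1{16}$. Then $\cU_{\ell_t}=H^a_\ul$, so Proposition \ref{prop:apriori} and uniqueness give the required bound.

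Conversely, let $U\in L^\infty([0,T],H^{a+1}_\ul)$. Then $Z$ is bounded in $H^a_\ul$, and $V$ is locally of class $H^2$ in space and time.

\emph{Step 1. A representation of $\epsilon_0$.} The Ricci identity and (\ref{EE}) give Raychaudhuri's equation
\[
4\pi\epsilon(1+3Kw^2)=-u^\mu\partial_\mu(\nabla_\nu u^\nu)+\nabla_\mu(u^\nu\nabla_\nu u^\mu)-\nabla_\mu u^\nu\nabla_\nu u^\mu .
\]
By (\ref{euler}), $u^\nu\nabla_\nu u^\mu=wF(V)Z$. Writing $\partial_t=D-v\cdot\nabla$, we get
\[
\epsilon(1+3Kw^2)=Df_0+f_1+wf_2,
\]
where $f_0,f_1$ are bounded in $H^a_\ul$ and $f_2$ is bounded in $H^{a-1}_\ul$.

Composition with $\Phi_t$ is bounded on $H^m_\ul$ for $0\le m\le a$. This is the standard estimate for the transport equation with $\nabla v$ bounded in $H^a_\ul$ \cite[Ch.~3]{BCD}. By (\ref{Dw}), $w\circ\Phi_t=w_0E_t$, where $E_t=\exp\int_0^t\Theta\circ\Phi$ is bounded in $H^a_\ul$ and bounded away from zero. Compose the last equation with $\Phi_t$, integrate over $[0,T]$, and divide by $\int_0^TE_t^\beta(1+3Kw_0^2E_t^2)\,dt$. The result is
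\begin{equation}\label{rep}
\epsilon_0=f+w_0f',\qquad f\in H^a_\ul,\quad f'\in H^{a-1}_\ul .
\end{equation}

\emph{Step 2. Iteration.} By (\ref{rep}), $\epsilon_0\in H^{a-1}_\ul$. By (\ref{makino}),
\[
\nabla(w_0\epsilon_0)=(1+\beta)\epsilon_0\nabla w_0 ,
\]
so $w_0\epsilon_0\in H^a_\ul$. Let $\zeta$ be any translate of a fixed cutoff function, and put $q=\zeta\epsilon_0$. The same identity gives
\[
\|w_0q\|_{H^{m+1}}\le C(1+\|q\|_{H^m}),\qquad a-1\le m\le a .
\]
Replace $f,f'$ by $\zeta f,\zeta f'$, and cut off $w_0$ away from the support of $\zeta$. For $\lambda\ge1$, with $\Pi_1$ in place of $\Delta_1$, (\ref{rep}) gives
\[
\|\Delta_\lambda q\|^2=\bigl\langle\Delta_\lambda q,\Delta_\lambda f+[\Delta_\lambda,w_0]f'\bigr\rangle
+\bigl\langle\Delta_\lambda(w_0q)+[w_0,\Delta_\lambda]q,\Delta_\lambda f'\bigr\rangle .
\]
Multiply by $\lambda^{a+m}$ and sum. We split this factor as $\lambda^m\lambda^a$ in the first term and as $\lambda^{m+1}\lambda^{a-1}$ in the second. By Lemma \ref{lem:fourier},
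\[
\|q\|_{H^{(a+m)/2}}^2\le C(1+\|q\|_{H^m}),
\]
with $C$ independent of $m\in[a-1,a]$ and of the translate. Hence the norms $\|q\|_{H^m}$ with $m=a-2^{-j}$ are bounded uniformly in $j$. Monotone convergence gives $\epsilon_0\in H^a_\ul$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:loss}]
Take $\hat v=0$ and $\hat w=x_1^2\exp(-1/(1-|x|^2))$, extended by zero. Then $\hat w^\beta$ is $|x_1|^{2\beta}$ times a $C_0^\infty$ function which is positive at the origin. Since $\beta\notin\mathbb N$, it lies in $H^{m'}$ exactly when $m'<2\beta+\frac12$. So it lies in $\cH^b$, and Theorem \ref{thm:D} provides the data. Apply Theorem \ref{thm:C} with $a=\min(m,s)-1\ge2\beta+\frac12$.
\end{proof}

\appendix
\section*{Appendix}

\section{Some Properties of the Spaces}

Let $\cM$ be the space with the norm $\sup_R\|(\psi_Rf)(R\,\cdot)\|_{H^{s-1}}$. The next lemma follows by applying the corresponding facts about $H^m$ to each term of (\ref{norm}), as in the Appendix of \cite{BK08}. Recall that $s-1>\frac32$ and $\delta\ge-\frac32$.

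\begin{lem}[Derivatives and products]\label{lem:prod}
Let $m\ge0$ and $\delta'\in\R$.
\begin{enumerate}
\item[(i)] $\|f\|_{H_{m+1,\delta'}}\simeq\|f\|_{H_{0,\delta'}}+\|\nabla f\|_{H_{m,\delta'+1}}$.
\item[(ii)] $\|f_1f_2\|_{H_{m,\delta'}}\lesssim\|f_1\|_\infty\|f_2\|_{H_{m,\delta'}}+\|f_2\|_\infty\|f_1\|_{H_{m,\delta'}}$.
\item[(iii)] $\cM\subset L^\infty$ is an algebra which contains the constants and $H_{s-1,\delta}$. Composition with a smooth function is Lipschitz on its bounded sets. Its elements are bounded multipliers of $H_{m,\delta'}$ for $m\le s-1$. In particular, since $\jx\cH^{s-1}\subset\cM$, we have $\cH^{s-1}\cdot\cH^{s-1}\subset\cH^{s-1}\cap\cH^b$.
\end{enumerate}
\end{lem}

Since $a>\frac32$, the norm $|\cdot|_{x,r}$ dominates the supremum over the ball. It obeys the product and Moser estimates of $H^a$, uniformly in $x$ and $r$.

\begin{lem}[Norms on balls]\label{lem:balls}
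The following hold uniformly for all scales $\ell$.
\begin{enumerate}
\item[(i)] If $B(x,r)\subset B(x',r')$, then $|f|_{x,r}\lesssim|f|_{x',r'}$. In particular $|f|_{x,r}\lesssim\|f\|_{H^a_\ul}\lesssim\|f\|_{\cM}$ for $r\le1$.
\item[(ii)] Replacing $|f|_{x,\ell(x)}$ by $|f|_{x,3\ell(x)}$ gives equivalent norms on $\cU_\ell$ and $\cK_\ell$.
\item[(iii)] If $b\le a$, then $\|f\|_{\cH^b}\lesssim\|f\|_{\cK_\ell}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may take $r'=1$ and extend $f$ to $H^a(\R^3)$. Splitting $f(x+r\,\cdot)$ into frequencies below and above $1$ gives $|f|_{x,r}\lesssim\|f\|_\infty+r^{a-3/2}\|f\|_{\dot H^a}$.

(ii) On $B(x,4\ell(x))$ we have $\frac12\le\ell/\ell(x)\le\frac32$. By Fubini's theorem, for $G\ge0$ and fixed $0<\tau\le4$,
\begin{equation}\label{avg}
\int\ell(x)^{-3}\int_{B(x,\tau\ell(x))}G(y)\,dy\,dx\simeq\int G(y)\,dy .
\end{equation}
Cover the closure of $B(x,3\ell(x))$ by a bounded number of balls $B'$ of radius $\ell(x)/4$ centered in it. If $y\in B'$, then $B'\subset B(y,\ell(y))$. So (i) gives
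\[
|f|_{x,3\ell(x)}^2\lesssim\ell(x)^{-3}\int_{B(x,4\ell(x))}|f|_{y,\ell(y)}^2\,dy .
\]
Now take the supremum, or integrate and use (\ref{avg}).

(iii) Let $I=\int\ell^{-2b}|f|_{x,\ell(x)}^2dx$, and write $b=j_0+\alpha$ with $j_0$ an integer and $0\le\alpha<1$. By (\ref{avg}), $\int\ell^{2j-2b}|\nabla^jf|^2\lesssim I$ for $j\le j_0$. If $\alpha>0$, consider
\[
\iint\frac{|\nabla^{j_0}f(y)-\nabla^{j_0}f(y')|^2}{|y-y'|^{3+2\alpha}}\,dy\,dy' .
\]
The integral over $B(x,\ell(x))^2$ is $\lesssim\ell(x)^{3-2b}|f|_{x,\ell(x)}^2$. So the pairs with $|y-y'|\le\ell(y)/4$ contribute $\lesssim I$, by (\ref{avg}) with $\tau=\frac12$. The other pairs have $|y-y'|\ge\max(\ell(y),\ell(y'))/5$, and contribute $\lesssim\int\ell^{-2\alpha}|\nabla^{j_0}f|^2\lesssim I$. Thus $\|f\|_{H^b}^2\lesssim I$. Apply this to $\psi_Rf$, and use $\|f\|_{\cH^b}^2\lesssim\sum_RR^{2(\delta+s)}\|\psi_Rf\|_{H^b}^2$.
\end{proof}

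\section{Commutator Estimates}

The following are variants of classical estimates; compare \cite[Ch.~2]{BCD}.

\begin{lem}[Commutators in $H^m$]\label{lem:fourier}
Let $c\in H^{a+1}$, and let $Y$ be a Fourier multiplier which is homogeneous of degree zero. Uniformly in $0\le m\le a$, and with $\Pi_1$ in place of $\Delta_1$,
\begin{gather*}
\|[\Lambda^a,c]\nabla f\|\lesssim\|\nabla c\|_{H^a}\|f\|_{H^a},\qquad
\|[Y,c]\nabla f\|_{H^a}\lesssim\|Y\|_{C^1(S^2)}\|\nabla c\|_{H^a}\|f\|_{H^a},\\
\Bigl(\sum_{\lambda\ge1}\lambda^{2m+2}\|[\Delta_\lambda,c]f\|^2\Bigr)^{1/2}\lesssim\|\nabla c\|_{H^a}\|f\|_{H^m}.
\end{gather*}
\end{lem}

\begin{proof}
Each left side is the $L^2_\xi$-norm of $\int\mathfrak m(\xi,\xi')\hat c(\xi-\xi')\hat f(\xi')\,d\xi'$, where $\mathfrak m$ is $\ell^2$-valued in the third case. Take $m=a$ in the first two cases. The mean value theorem gives
\[
|\mathfrak m|\lesssim|\xi-\xi'|\bigl(\langle\xi-\xi'\rangle^m+\langle\xi'\rangle^m\bigr)
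\lesssim|\xi-\xi'|\bigl(\langle\xi-\xi'\rangle^a\langle\xi'\rangle^{m-a}+\langle\xi'\rangle^m\bigr).
\]
For $Y$ we used $\bigl|\xi/|\xi|-\xi'/|\xi'|\bigr|\le2|\xi-\xi'|/|\xi'|$. In the third case only $\lambda\simeq\langle\xi\rangle$ and $\lambda\simeq\langle\xi'\rangle$ contribute. Since $\langle\xi\rangle^{-a}\in L^2$, the inclusion $L^1*L^2\subset L^2$ finishes the proof.
\end{proof}

Let $\varphi_0$ be the symbol of $\Delta_1=\Pi_1-\Pi_{1/2}$. Let $\tilde\Delta_\lambda$ be the vector valued multiplier with symbol $\varphi(\xi/\lambda)$, where $\varphi=(\varphi_0,\varphi_0\xi/|\xi|^2)$. Then
\[
\lambda|\Delta_\lambda c|+|\Delta_\lambda\nabla c|\lesssim|\tilde\Delta_\lambda\nabla c|
\]
pointwise. Define
\[
\cG_mq=\Bigl(\sum_{\lambda\in2^{\mathbb Z}}\lambda^{2m}|\tilde\Delta_\lambda q|^2\Bigr)^{1/2},\qquad
\cR_m(f,q)=\|\jx^{\delta+s}f\,\cG_mq\| .
\]
Note that $\cR_m$ is subadditive in $q$.

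\begin{lem}[Commutators in the weighted spaces]\label{lem:comm}
For $m>0$ and bounded Lipschitz $c$,
\[
\|[c\,\partial_i,P]f\|_{(m)}\lesssim\|\nabla c\|_\infty\|f\|_{\cH^m}+\|cf\|_{\cH^m}+\cR_m(f,\nabla c).
\]
Moreover:
\begin{enumerate}
\item[(a)] $\cR_m(f,q)\lesssim\|f\|_\infty\|q\|_{\cH^m}+\|f\|_{\cH^m}\|q\|_\infty$;
\item[(b)] $\cR_b(f,q)\lesssim\|f\|_{\cH^b}\|q\|_{\cM}$;
\item[(c)] $\cR_b(f,q)\lesssim\|f\|_{\cK_\ell}\|q\|_{\cU_\ell}$ for every scale $\ell$, if $b\le a$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $Pf=\Delta'f_R$, where $f_R=\psi_Rf$ and $\Delta'$ is $\Delta_\lambda$ or $\Pi_\lambda$. Split $c=c'+c''$ with $c'=\Pi_{\lambda/16}c$, so that $\|c''\|_\infty\lesssim\lambda^{-1}\|\nabla c\|_\infty$. Then
\[
[c\,\partial_i,P]f=[c',\Delta']\partial_if_R+c''\Delta'\partial_if_R-\Delta'\partial_i(c''f_R)+\Delta'(f_R\partial_ic'')+\Delta'(cf\partial_i\psi_R).
\]
The first two terms involve only neighboring blocks of $f_R$. By the usual kernel estimate for the commutator, their $L^2$-norms are $\lesssim\|\nabla c\|_\infty\sum_{\lambda'\simeq\lambda}\|P_{R,\lambda'}f\|$. The next two are bounded by $\sum_{\lambda'\ge\lambda/8}\|f_R\tilde\Delta_{\lambda'}\nabla c\|$. Since $m>0$, Young's inequality for sequences bounds their contribution by $\cR_m(f,\nabla c)$. The last term contributes $\|cf\|_{\cH^m}$.

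Suppose that $0\le\zeta\le1$ and $\zeta=1$ on $B(y,r)$. The kernel of $\tilde\Delta_\lambda$ decays rapidly, so $|\tilde\Delta_\lambda((1-\zeta)q)(y)|\lesssim(1+\lambda r)^{-m-1}\|q\|_\infty$. Summing over $\lambda$,
\begin{equation}\label{G}
\cG_mq(y)\lesssim\cG_m(\zeta q)(y)+r^{-m}\|q\|_\infty .
\end{equation}
Plancherel's theorem and Bernstein's inequality give
\[
\|\cG_mq\|\lesssim\|q\|_{\dot H^m},\qquad\|\cG_mq\|_{L^6}\lesssim\|q\|_{\dot H^{m+1}}.
\]

For (a) and (b), apply (\ref{G}) on the support of $\psi_R$, with $r\simeq R$ and with $\zeta$ a cutoff to a slightly larger shell. The last term of (\ref{G}) contributes $\|q\|_\infty\|f\|_{\cH^m}$. For the other term, rescale the shell to unit size. H\"older's inequality with exponents $(\infty,2)$ gives (a). With exponents $(3,6)$ it gives (b), because $H^b\subset L^3$ and $b+1=s-1$.

For (c), take $\zeta=1$ on $B(x,2\ell(x))$, supported in $B(x,3\ell(x))$. By (\ref{G}) and Lemma \ref{lem:balls}(ii), the mean of $(\cG_bq)^2$ over $B(x,\ell(x))$ is $\lesssim\ell(x)^{-2b}\|q\|_{\cU_\ell}^2$. On that ball $|f|\lesssim|f|_{x,\ell(x)}$. The claim follows from (\ref{avg}).
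\end{proof}

\end{document}
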